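\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{\|#1\|_{\otimes}}

\begin{document}

\title[Semimultiplicative sequences with almost maximal gap]{M\"obius orthogonality for $q$-semimultiplicative sequences with almost maximal gap}
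\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konieczny proved that a $q$-semimultiplicative sequence with a fixed gap $r$ is orthogonal to the M\"obius function. We prove orthogonality on $[0,N)$ uniformly for all such sequences with $r\le \log_q N-(\log N)^{1/2+\e}$. This range is optimal to leading order, since the statement fails for $r=\log_qN-O(1)$. The result follows from an inverse theorem for arbitrary bounded multiplicative functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The M\"obius function $\mu$ is expected to be uncorrelated with every bounded sequence $f$ that has a simple description of a non-multiplicative kind, in the sense that
\begin{equation}\label{eq:orth}
\E_{n<N} f(n)\mu(n)\to0\quad\text{as }N\to\infty.
\end{equation}
Sarnak's conjecture \cite{Sar} is the best known precise form of this expectation.

Sequences defined through the digits of $n$ in a base $q\ge2$ are a natural test. Mauduit and Rivat treated the sum of digits \cite{MaR10}, and then sequences with a carry property and a uniformly small Fourier transform \cite{MaR15}. Hanna \cite{Han} treated sequences counting blocks of slowly growing length, and M\"ullner \cite{Mul} all automatic sequences. Estimates uniform over a family of digital sequences were obtained by Green \cite{Gre} for bounded depth circuits and by Bourgain \cite{Bou} for Walsh functions; see \cite{Poz} for other prime bases.

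Following Konieczny \cite{Kon}, we call $f\colon\NN_0\to\UU=\{z\in\CC:|z|=1\}$ \emph{$q$-semimultiplicative with gap $\le r$} if $f(0)=1$ and
\begin{equation}\label{eq:semi}
f(n+m+k)=f(n+m)f(m)^{-1}f(m+k)
\end{equation}
whenever $k<q^l$, $q^l\mid m$, $m<q^{l+r}$ and $q^{l+r}\mid n$ for some $l\ge0$. These sequences are the products of arbitrary unimodular functions of $r+1$ consecutive digits, normalised at $0$. The main theorem of \cite{Kon} is that each of them satisfies \eqref{eq:orth}. There $f$, and with it $r$, is fixed while $N\to\infty$.

The gap measures how far apart two digits may be and still interact. We ask how large it can be in terms of $N$. An integer below $N$ has about $\log_qN$ digits, and it turns out that the gap may cover almost all of them.

\begin{alphatheorem}\label{thm:A}
Let $\e>0$. Then
\[
\sup_f\Big|\E_{n<N}f(n)\mu(n)\Big|\to0\quad\text{as }N\to\infty,
\]
where $f$ ranges over all $q$-semimultiplicative sequences with gap at most
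\[
\log_qN-(\log N)^{1/2+\e}.
\]
The same holds for the Liouville function.
\end{alphatheorem}

The theorem becomes false if $(\log N)^{1/2+\e}$ is replaced by a constant (Proposition~\ref{prop:sharp}). Thus the largest admissible gap is $(1-o(1))\log_qN$. We expect that any function tending to infinity can be subtracted, but we do not prove this.

A sequence with gap $\le r$ is the product of a sequence with period $q^{l+r}$ and a sequence that is constant on blocks of length $q^l$. For the second factor alone, orthogonality to $\mu$ is the theorem of Matom\"aki and Radziwi\l\l{} \cite{MR}. For the first factor alone, it is the analogue for short arithmetic progressions, studied by Klurman, Mangerel and Ter\"av\"ainen \cite{KMT}. Here both factors are present, both are arbitrary, and they have almost all of their digits in common.

\subsection*{Convention}
The base $q$ and the positive numbers $\e,\delta$ are fixed, and implicit constants may depend on them. The notation $o(1)$ refers to $N\to\infty$ and is uniform in all sequences involved.

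\subsection*{Notation}
We write $\NN_0=\NN\cup\{0\}$ and $e(t)=e^{2\pi it}$, and $\E$ denotes an average. The letters $p,p'$ denote primes, and $p\sim Y$ means $Y<p\le2Y$. Multiplicative functions vanish at $0$. A function is \emph{$1$-bounded} if its modulus is at most $1$. For sequences on $\NN$ we use the logarithmic inner product
\[
\ip{\phi}{\psi}=\sum_{n\ge1}\frac{\phi(n)\overline{\psi(n)}}{n},\qquad \|\phi\|^2=\ip{\phi}{\phi}.
\]
Finally, $\mathbb D(g,h;N)^2=\sum_{p\le N}(1-\Re g(p)\overline{h(p)})/p$.

\section{Proof structure}\label{sec:structure}

A Dirichlet character modulo a power of $q$ is periodic, and $n^{it}$ is nearly constant on short blocks. So some multiplicative functions do correlate with products of the kind just described. We show that these examples, twisted by characters of bounded modulus, are the only obstruction.

\begin{alphatheorem}\label{thm:B}
For $\e,\delta>0$ there is $C$ such that the following holds for all large $N$. Let $Q_0$ be a power of $q$, and suppose that
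\[
\min(H_0,N/Q_0)\ge\exp\big((\log N)^{1/2+\e}\big).
\]
Let $A,B,g$ be $1$-bounded sequences, with $A$ of period $Q_0$ and $g$ multiplicative. If
\begin{equation}\label{eq:hyp}
\Big|\E_{n<N}g(n)A(n)B(\lfloor n/H_0\rfloor)\Big|\ge\delta,
\end{equation}
then $\mathbb D(g,\chi(n)n^{it};N)\le C$ for some $|t|\le N$ and some Dirichlet character $\chi$ of modulus $wq^j$, where $w\le C$ and $q^j\le N$.
\end{alphatheorem}

\begin{proof}[Proof of Theorem \ref{thm:A} assuming Theorem \ref{thm:B}]
Suppose that the average has modulus at least $\delta$. Apply Lemma~\ref{lem:split} with $l=\lfloor\frac12(\log N)^{1/2+\e}\rfloor$, and then Theorem~\ref{thm:B} with $\e/2$ in place of $\e$. We obtain
\begin{equation}\label{eq:pret}
\sum_{p\le N}\frac{1+\Re\chi(p)p^{it}}p\ll1 .
\end{equation}
Lemma~\ref{lem:primes}, applied to the primes above $\exp((\log N)^{9/10})$, shows that $\chi$ is real and $t=O(1)$. A real character modulo $wq^j$ has bounded conductor. For bounded conductor and bounded $t$, the sum in \eqref{eq:pret} tends to infinity uniformly, because $L(1+it,\chi)\ne0$. This is a contradiction for large $N$.
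\end{proof}

The proof of Theorem~\ref{thm:B} starts as in the criterion of K\'atai \cite{Kat} and Bourgain--Sarnak--Ziegler \cite{BSZ}. We replace the test sequence $F$ by an average $\cR F$ of its dilates by primes $p\sim P$.

We then move to much larger scales, an idea used for the Fourier uniformity problem by Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT}, Walsh \cite{Wal} and Pilatte \cite{Pil}. In those papers the local object that is carried upwards is a frequency. For us it is an arbitrary function $a(u)b(v)$ on a two-dimensional progression $\{u+Qv\}$. Section~\ref{sec:model} shows how to glue such functions, losing only a constant factor in a suitable norm. This step is related in spirit to the dense models of \cite{GT} and the concatenation theorems of \cite{TZ}.

In Section~\ref{sec:lift} we iterate the gluing and obtain $\cR F\approx\cR^K\Psi$ with $K\asymp\log N/\log P$. The losses are roughly exponential in $K$, while the errors are negative powers of $P$. This is the source of the exponent $1/2$. At the scale of $\Psi$ Fourier analysis is effective, and Section~\ref{sec:structured} shows that $\cR F$ is close to a short combination of twisted characters. In Section~\ref{sec:main}, a second range of primes isolates one of them.

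\section{Semimultiplicativity}\label{sec:semi}

We use \eqref{eq:semi} only through the following observation.

\begin{lemma}\label{lem:split}
Let $f$ be $q$-semimultiplicative with gap $\le r$, and let $l\ge0$. Then $f(n)=A(n)B(\lfloor n/q^l\rfloor)$, where $A$ and $B$ are unimodular and $A$ has period $q^{l+r}$.
\end{lemma}

\begin{proof}
Every non-negative integer is uniquely of the form $n+m+k$ as in \eqref{eq:semi}. Its residue modulo $q^{l+r}$ determines $f(m+k)$, and its quotient by $q^l$ determines $f(n+m)f(m)^{-1}$.
\end{proof}

\begin{proposition}\label{prop:sharp}
For each $s\in\NN$ there is $c>0$ such that, for all large $L$, some $q$-semimultiplicative $f$ with gap $\le L-s$ satisfies $|\E_{n<q^L}f(n)\mu(n)|\ge c$.
\end{proposition}

\begin{proof}
Put $Q=q^{L-s}$. Every unimodular $f$ with period $Q$ and $f(0)=1$ has gap $\le L-s$. It therefore suffices to show that $\sum_{0\le b<q^s}\mu(a+bQ)\neq0$ for $\gg_sQ$ integers $0<a<Q$.

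Fix distinct primes $p_b>q^s$ for $1\le b<q^s$. The congruences $a\equiv-bQ\pmod{p_b^2}$ define a reduced residue class to a fixed modulus. This class contains $\gg_sQ$ squarefree $a<Q$, and for these the sum equals $\mu(a)=\pm1$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We fix notation for the rest of the paper. We may assume that $\e<1/10$. Let $Q$ be a power of $q$ and $P$ a power of $2$ such that
\begin{equation}\label{eq:par}
\begin{gathered}
H:=N/Q\asymp\exp\big((\log N)^{1/2+\e/2}\big),\\
(\log N)^{1/2+\e/4}\le\log P\le(\log N)^{1/2+\e/3}.
\end{gathered}
\end{equation}
Let $\cP$ be the set of primes $p\sim P$, and put
\[
Q_1=Qq^{\log_2P},\qquad T=QP^3,\qquad\kappa=10^{-3},\qquad K=\Big\lceil\frac{20\log N}{\kappa\log P}\Big\rceil .
\]
Every fixed power of $P$ is $o(H)$, and $H=N^{o(1)}$. Moreover
\begin{equation}\label{eq:budget}
\exp\big(K(\log\log N)^2\big)=P^{o(1)}.
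\end{equation}
Let $\Theta\subset\RR/\ZZ$ be the set of fractions whose denominator is at most $P$ and coprime to $q$.

Let $g$ be a $1$-bounded multiplicative function. For a power of two $Y$ and $p\sim Y$, put $\alpha_p=g(p)Y/p$, and define
\[
\cR_Y\phi(n)=\E_{p\sim Y}\alpha_p\phi(pn),\qquad \widehat\alpha_Y(\chi,t)=\E_{p\sim Y}\alpha_p\chi(p)p^{it}.
\]
We abbreviate $\cR_P$ to $\cR$. Its adjoint is $\cR^*\phi(n)=\E_{p\in\cP}\overline{\alpha_p}\,p1_{p\mid n}\phi(n/p)$. An integer $n$ has at most $\log n/\log P$ divisors in $\cP$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:Rnorm}
\|\cR\phi\|+\|\cR^*\phi\|\ll(\log N)\|\phi\|
\end{equation}
whenever $\phi$ is supported on $\log n\ll(\log N)^2$.

\begin{lemma}\label{lem:TK}
Let $\phi$ be supported on $n\asymp X$. Let $\mathcal Y$ be a set of powers of two in $[\log N,X^{1/10}]$ with $\sigma:=\sum_{Y\in\mathcal Y}\sum_{p\sim Y}1/p\to\infty$. There are weights $w_Y\ge0$, depending only on $\mathcal Y$ and with sum at most $2$, such that
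\[
\ip{\phi}{\bar g}=\sum_Yw_Y\ip{\cR_Y\phi}{\bar g}+o(\|\phi\|),\qquad
\sum_Yw_Y\sum_n\frac{|\cR_Y\phi(n)|}n\ll\|\phi\|.
\]
\end{lemma}

\begin{proof}
Take $w_Y=\#\{p\sim Y\}/(\sigma Y)$. Let $\varpi(n)$ count the primes in these ranges that divide $n$. By the Tur\'an--Kubilius inequality, $\varpi/\sigma-1$ has norm $o(1)$ on $n\asymp X$. The second sum is at most $\ip{|\phi|}{\varpi/\sigma}\ll\|\phi\|$.

For the first claim, insert $\varpi/\sigma$ and write $n=pm$. We have $g(pm)=g(p)g(m)$ unless $p^2\mid n$, and these terms contribute $o(\|\phi\|)$ by Cauchy--Schwarz.
\end{proof}

We also need three consequences of classical estimates for characters. Write
\[
e_{\gamma,\chi,t}(n)=e(\gamma n)\chi(n)n^{it}.
\]

\begin{lemma}\label{lem:gram}
Fix $\Lambda\ge1$, and let $N^{0.99}\le X\le N$. Let $\cE$ be a set of at most $N^{1/100}$ pairs $(\chi,t)$, with $\chi$ a character modulo $Q_1$, $t\in\frac{2\pi}\Lambda\ZZ$ and $|t|\le2T$. Restrict the sequences $e_{\gamma,\chi,t}$, for $\gamma\in\Theta$ and $(\chi,t)\in\cE$, to $(X,e^\Lambda X]$. Their Gram matrix differs from $\Lambda\varphi(q)/q$ times the identity by $O(N^{-1/20})$ in operator norm.
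\end{lemma}

\begin{proof}
Each entry has the form $\sum e(\gamma n)\chi(n)n^{-1+it}$, where $|t|\le4T$ and $\gamma$ has a denominator $w\le P^2$ coprime to $q$. Splitting according to $d=(n,w)$, we write the Dirichlet series of $e(\gamma n)\chi(n)$ as a combination, with $1$-bounded coefficients, of at most $w$ series $d^{-s}L(s,\chi\psi)$. The moduli are at most $N$.

Heath-Brown \cite{HB} proved that $L(\frac12+i\tau,\chi')\ll_\eta(k(|\tau|+1))^{3/16+\eta}$ for every $\eta>0$ and every character $\chi'$ modulo $k$. Apply Perron's formula, truncated at height $N$, and move the contour to the critical line. The entry equals
\[
M\int_X^{e^\Lambda X}y^{-1+it}\,dy+O\big(X^{-1/2}N^{3/8+o(1)}\big),
\]
where $M$ is the mean value of $e(\gamma n)\chi(n)$. The main term vanishes unless $\gamma=0$, $\chi$ is principal and $t=0$. The error is $O(N^{-1/10})$, and the matrix has at most $P^2N^{1/100}$ rows.
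\end{proof}

Call $(\chi,t)$ \emph{exceptional} if $\chi$ is a character modulo $Q_1$, $|t|\le T$, and $|\widehat\alpha_P(\chi\psi,t)|>P^{-\kappa}$ for some character $\psi$ of modulus at most $P$.

\begin{lemma}\label{lem:exc}
The exceptional pairs are covered by $N^{5\kappa}$ sets $\{\chi\}\times[j,j+1]$.
\end{lemma}

\begin{proof}
Fix $\psi$, for which there are at most $P^2$ choices. Let $k$ be minimal with $P^k\ge N^2$. Then $\widehat\alpha_P(\chi\psi,t)^k=\sum_{n\le M}a_n\chi(n)n^{it}$, where $M=(2P)^k\ge Q_1T$ and $\sum|a_n|^2\le k!\,|\cP|^{-k}$.

Take any set of pairs in which the values of $t$ belonging to the same $\chi$ are $1$-separated. By the discrete hybrid mean value theorem \cite[Chapter 7]{Mon}, the sum of $|\widehat\alpha_P(\chi\psi,t)|^{2k}$ over this set is
\[
\ll(M+Q_1T)(\log M)\sum|a_n|^2\le N^{o(1)}.
\]
Since $P^{2\kappa k}=N^{4\kappa+o(1)}$, the lemma follows.
\end{proof}

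\begin{lemma}\label{lem:primes}
Let $\chi$ have modulus $k\le N^2$, where $d=\prod_{p\mid k}p\le\exp((\log N)^{3/4})$. If $|t|\le N$ and $\exp((\log N)^{9/10})\le Y\le N$, then
\[
\E_{p\sim Y}\chi(p)p^{it}\ll\frac{1_{\chi\text{ real}}}{1+|t|}+o(1).
\]
\end{lemma}

\begin{proof}
Put $l=\log(k(|\operatorname{Im}s|+3))$. Iwaniec \cite{Iwa} proved that, for an absolute $c>0$, the region
\[
\Re s>1-c\big/\big(\log d+(l\log2l)^{3/4}\big)
\]
contains no zero of $L(s,\chi)$, except possibly one simple real zero when $\chi$ is real. In our range this region has width at least $(\log N)^{-4/5}$.

Apply the explicit formula for $L(s-it,\chi)$, truncated at height $\exp((\log N)^{1/20})$. The possible pole and exceptional zero contribute $O(Y/(1+|t|))$ to $\sum_{p\sim Y}\chi(p)p^{it}\log p$. Everything else contributes $o(Y)$.
\end{proof}

\section{Dense models}\label{sec:model}

In this section we replace a family of functions living on residue classes modulo the primes in $\cP$ by one bounded, vector-valued function.

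Let $\Omega$ be the probability space of pairs $\sigma=(p,r)$, with $p$ uniform in $\cP$ and $r$ uniform in $\ZZ/p\ZZ$. We identify kernels on $\Omega\times\Omega$ with operators on $L^2(\Omega)$, and write $\|\cdot\|_2$ for the $L^2$ norms of both functions and kernels.

Let $U$ be an interval of at least $P^{10}$ integers. For a family $a=(a_p)_{p\in\cP}$ of $1$-bounded functions on $U$, and a second such family $a'$, put
\[
\nu^a_u(p,r)=p1_{u\equiv r\ (p)}\,a_p(u),\qquad
c^{a,a'}(\sigma,\sigma')=1_{p\ne p'}\E_{u\in U}\nu_u^a(\sigma)\overline{\nu_u^{a'}(\sigma')}.
\]
The residues of a random $u\in U$ modulo at most four distinct primes of $\cP$ are jointly uniform, up to a relative error $O(P^{-6})$. In particular $|c^{a,a'}|\le2$.

\begin{lemma}\label{lem:model}
For each family $a$ there are $\tilde\nu_u\in L^2(\Omega)$, $u\in U$, with $\|\tilde\nu_u\|_2\le2$, such that for every $1$-bounded $\phi$ and every family $a'$,
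\begin{align}
\Big\|\E_u\phi(u)(\nu^a_u-\tilde\nu_u)\Big\|_2&\ll P^{-1/400},\label{eq:m1}\\
\Big\|c^{a,a'}-\E_u\tilde\nu_u\otimes\overline{\nu_u^{a'}}\Big\|_2&\ll P^{-1/400}.\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
Define $S_a\colon L^2(U)\to L^2(\Omega)$ by $S_a\phi=\E_u\phi(u)\nu_u^a$, where $U$ carries the uniform probability measure. Separating the terms with $p=p'$ gives
\[
S_aS_{a'}^*=c^{a,a'}+D^{a,a'},
\]
where $D^{a,a'}$ is multiplication by a function bounded by $2/|\cP|$. In particular $S_a$ and $S_{a'}$ have norm at most $2$.

Put $\tau=P^{-1/100}$. Let $\Pi$ be the spectral projection of $S_aS_a^*$ for the eigenvalues above $\tau^2$, and let $(\xi_i)$ be an orthonormal eigenbasis of its range. The equation $c^{a,a}\xi_i=(\lambda_i-D^{a,a})\xi_i$ gives $\|\xi_i\|_\infty\ll\tau^{-2}$ and $\|c^{a,a}\xi_i\|_2\ge\tau^2/2$. Since $\|c^{a,a}\|_2\le2$, there are $O(\tau^{-4})$ indices $i$. So the kernel of $\Pi$ is $O(\tau^{-8})$. As $\nu^a_u$ has $L^1$ norm at most $1$, also $\|\Pi\nu_u^a\|_\infty\ll\tau^{-8}$.

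Let $M(u)$ be the matrix with entries $\E_p\xi_i(p,u)\overline{\xi_j(p,u)}$. The near independence of residues modulo distinct primes gives
\[
\E_u\sum_{i,j}|M(u)_{ij}-1_{i=j}|^2\ll\tau^{-16}/|\cP|.
\]
Hence $M(u)$ has operator norm at most $4$ outside a set $U_0$ of density $O(\tau^{-16}/|\cP|)$. For $u\notin U_0$,
\[
\|\Pi\nu_u^a\|_2^2=\sum_i\Big|\E_pa_p(u)\overline{\xi_i(p,u)}\Big|^2\le4 .
\]
We set $\tilde\nu_u=1_{u\notin U_0}\Pi\nu_u^a$.

Removing the factor $1_{u\notin U_0}$ changes the left side of \eqref{eq:m1} by $O(\tau^{-24}/|\cP|)$, and that of \eqref{eq:m2} by $O(\tau^{-16}|\cP|^{-1/2})$. We may therefore work with $\Pi\nu^a_u$. Now \eqref{eq:m1} holds because $(1-\Pi)S_a$ has norm at most $\tau$.

The kernel in \eqref{eq:m2} becomes $c'-\Pi D^{a,a'}$, where $c'=(1-\Pi)c^{a,a'}$. We have $\|\Pi D^{a,a'}\|_2\ll\tau^{-2}/|\cP|$. The kernel $c'$ satisfies $\|c'\|_2\le2$ and $\|c'\|_\infty\ll\tau^{-8}$. Its operator norm is $O(\tau)$, since $c'=(1-\Pi)(S_aS_{a'}^*-D^{a,a'})$. As $\Pi$ is an orthogonal projection,
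\[
\|c'\|_2^2=\E_{\sigma,\sigma'}c^{a,a'}\overline{c'}
=\E_u\E_{p,p'}a_p(u)\overline{a'_{p'}(u)}\,\overline{c'((p,u),(p',u))}+O(\tau^{-8}/|\cP|).
\]
Apply Cauchy--Schwarz twice to remove $a$ and $a'$. The fourth power of the modulus of the last average is then bounded by an average, over $u$ and four primes, of a product of four values of $c'$ and $\overline{c'}$ around a $4$-cycle. When the primes are distinct, the four residues are nearly independent. That average is therefore
\[
\operatorname{tr}\big((c'c'^*)^2\big)+O(\tau^{-32}/|\cP|)\ll\tau^2 .
\]
Thus $\|c'\|_2\ll\tau^{1/4}$, as required.
\end{proof}

For an array $G$ on $U\times V$, let $\tn G$ be the least $\lambda$ such that $G$ is $\lambda$ times a convex combination of products $a(u)b(v)$ with $a,b$ $1$-bounded. Grothendieck's inequality (see \cite{Pis}) states that the array of inner products of two families of vectors in the unit ball of a Hilbert space has $\tn{\cdot}\le2$.

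A \emph{$\cP$-family} is a family of arrays
\[
G_p(u,v)=p1_{p\mid u+Qv}F_p(u,v),\qquad \tn{F_p}\le1\qquad(p\in\cP).
\]

\begin{corollary}\label{cor:glue}
Let $U,V$ be intervals of at least $P^{10}$ integers, and let $(G_p)$ be a $\cP$-family. There is an array $\tilde G$ with $\tn{\tilde G}\le8$ such that, for every $S$ with $\tn S\le1$ and every $\cP$-family $(G_p')$,
\begin{align*}
\E_{u,v}\tilde G\,\overline S&=\E_p\E_{u,v}G_p\overline S+O(P^{-1/400}),\\
\E_{p'}\E_{u,v}\tilde G\,\overline{G'_{p'}}&=\E_{p,p'}1_{p\ne p'}\E_{u,v}G_p\overline{G'_{p'}}+O(P^{-1/400}).
\end{align*}
\end{corollary}

\begin{proof}
By convexity we may assume that $F_p=a_p(u)b_p(v)$, that $F'_p=a'_p(u)b'_p(v)$, and that $S$ is a product. Apply Lemma~\ref{lem:model} to $a$ on $U$ and to $b$ on $V$. On the side of $V$, relabel $(p,r)$ as $(p,-Qr)$, which preserves the measure on $\Omega$. Then
\[
\E_pG_p(u,v)=\E_\sigma\nu_u^a(\sigma)\nu_v^b(\sigma),\qquad
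\E_{p,p'}1_{p\ne p'}\E_{u,v}G_p\overline{G'_{p'}}=\E_{\sigma,\sigma'}c^{a,a'}c^{b,b'}.
\]
Put $\tilde G(u,v)=\E_\sigma\tilde\nu^a_u(\sigma)\tilde\nu_v^b(\sigma)$. Grothendieck's inequality gives $\tn{\tilde G}\le8$. The two estimates follow from \eqref{eq:m1} and \eqref{eq:m2} by Cauchy--Schwarz.
\end{proof}

\section{Lifting to larger scales}\label{sec:lift}

We need a family of two-dimensional progressions that is exactly compatible with dilations. For $z\in\RR^2$ put $\iota(z)=z_1+Qz_2$. If $\iota(z)>0$, the \emph{box} at $z$ has \emph{side} $\ell=\iota(z)/Q$ and is the set $\ZZ^2\cap(z+[0,\ell)^2)$. Its points $m$ satisfy $\ell Q\le\iota(m)\le3\ell Q$.

A \emph{field} is a measurable function $F(n,\omega)$ on $\NN\times[0,1)^2$. Sequences are fields that do not depend on $\omega$. On the box at $z$, a field defines the array
\[
F_z(m)=F\big(\iota(m),(m-z)/\ell\big).
\]
We put $\tn F=\sup_z\tn{F_z}$.

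The pairs $(n,\omega)$ correspond bijectively to the pairs $(z,m)$, taken modulo simultaneous translation by $\ZZ(Q,-1)$. Indeed, one chooses $m$ with $\iota(m)=n$, and then $\ell=n/(Q+\iota(\omega))$ and $z=m-\ell\omega$. So a field may be specified box by box. The Jacobian of $\omega\mapsto z$ is $\ell^2\iota(z)/n$, whence
\begin{equation}\label{eq:boxes}
\ip FS:=\sum_n\frac1n\int F\overline S\,d\omega=\int\frac1{\ell^2}\sum_mF_z(m)\overline{S_z(m)}\,\frac{dz}{\iota(z)},
\end{equation}
where $z$ is taken modulo $\ZZ(Q,-1)$. The boxes with side in $[\ell_0,\ell_1]$ have total measure $\log(\ell_1/\ell_0)$.

Put $R_pF(n,\omega)=F(pn,\omega)$, so that $\cR=\E_p\alpha_pR_p$ acts on fields and \eqref{eq:Rnorm} still holds. We have $(R_pF)_z(m)=F_{pz}(pm)$, and hence $\tn{\cR F}\le\tn F$. The adjoint is $R_p^*F(n,\omega)=p1_{p\mid n}F(n/p,\omega)$.

Call a field \emph{admissible} if $\tn F<\infty$ and $F$ is supported on boxes with $P^{11}\le\ell\le\exp((\log N)^2)$.

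\begin{lemma}\label{lem:lift}
Let $F$ be admissible and supported on sides in $[\ell_0,\ell_1]$. There is a field $\cL F$, supported on sides in $[P\ell_0,2P\ell_1]$, with $\tn{\cL F}\le8\tn F$ and such that for every field $S$,
\begin{align}
\ip{\cL F}S&=\ip F{\cR S}+O(P^{-1/500}\tn F\tn S),\label{eq:l1}\\
\ip{\cR\cL F}S&=\ip{\cR F}{\cR S}+O(P^{-1/500}\tn F\tn S).\label{eq:l2}
\end{align}
If $\cR F$ is also admissible, then
\begin{equation}\label{eq:l3}
\|\cR\cL F-\cL\cR F\|\ll P^{-1/1000}\tn F.
\end{equation}
\end{lemma}

\begin{proof}
Normalise so that $\tn F=\tn S=1$. We claim that on each box the arrays $(\overline{\alpha_p}R_p^*F)_z$ form a $\cP$-family.

The set $\{m:p\mid\iota(m)\}$ is a union of $p$ cosets $m_0+p\ZZ^2$. No two of them share a row or a column, because $p\nmid Q$. For one such coset, choose $m_1\in\ZZ^2$ with $\iota(m_1)=\iota(m_0)/p$, and put $z'=m_1+(z-m_0)/p$. Then
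\[
(R_p^*F)_z(m_0+pm)=pF_{z'}(m_1+m).
\]
Products $a(u)b(v)$ chosen on the separate cosets fit together into one product. This proves the claim, and the same applies to $S$.

Let $(\cL F)_z$ be the array given by Corollary~\ref{cor:glue}, and let it be zero outside the stated range of sides. It can be chosen measurably, by first rounding the family to a sufficiently fine finite net. Integrating the first estimate of the corollary by means of \eqref{eq:boxes} gives \eqref{eq:l1}. The second estimate gives
\[
\ip{\cL F}{\cR^*S}=\E_{p,p'}1_{p\ne p'}\overline{\alpha_p}\alpha_{p'}\ip{R_p^*F}{R_{p'}^*S}+O(P^{-1/500}).
\]
For $p\ne p'$, substituting $n=pp'n'$ shows that $\ip{R_p^*F}{R_{p'}^*S}=\ip{R_{p'}F}{R_pS}$. In this form the terms $p=p'$ can be restored at a cost of $O((\log N)^2/|\cP|)$, which proves \eqref{eq:l2}.

Finally, take $S=\cR\cL F-\cL\cR F$ and compare \eqref{eq:l2} with \eqref{eq:l1} for $\cR F$. This gives \eqref{eq:l3}.
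\end{proof}

The map $\cL$ need not be linear. Nevertheless it behaves like an adjoint of $\cR$ that commutes with $\cR$, and this is enough to imitate the spectral theorem.

\begin{proposition}\label{prop:lift}
Let $\tn F\le1$, with $F$ supported on sides $\ell\asymp H$, and fix $0<\eta<1$. There is a field $\Psi$, supported on sides $\ell=HP^{K-1+o(1)}$, such that
\[
\tn\Psi\le P^{o(1)},\qquad\|\cR F-\cR^K\Psi\|^2\le\eta\|F\|^2+o(1).
\]
\end{proposition}

\begin{proof}
Put $k=\lceil16\eta^{-1}\log(16K/\eta)\rceil$ and $D=2kK$. By \eqref{eq:budget}, $(\log N)^{O(D)}=P^{o(1)}$. In this proof $\approx$ denotes equality up to $P^{-1/1000+o(1)}$, measured in $\|\cdot\|$ in the case of fields.

For $j\le2D+1$ and $i\le j+1$, the field $\cR^i\cL^jF$ has $\tn\cdot\le8^j$ and is supported on sides $HP^{j-i+o(1)}$. It is therefore admissible. Put $F_j=\cR^j\cL^jF$. Use \eqref{eq:l3} to move one $\cL$ past $j+1$ copies of $\cR$, and bound the propagated errors by \eqref{eq:Rnorm}. This gives $F_{j+1}\approx\cL\cR F_j$. By \eqref{eq:l1} and symmetry,
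\[
\ip{F_{j+1}}{F_i}\approx\ip{\cR F_j}{\cR F_i}\approx\ip{F_j}{F_{i+1}}.
\]
Define a linear functional on polynomials of degree at most $2D$ by $\mathfrak m(x^j)=\ip{F_j}F$. Whenever the degrees are in range,
\begin{equation}\label{eq:hankel}
\ip{F_j}{F_i}\approx\mathfrak m(x^{i+j}),\qquad
\ip{\cR F_j}{\cR F_i}\approx\mathfrak m(x^{i+j+1}),\qquad
\mathfrak m(x^j)\ll8^j.
\end{equation}

Consider the polynomial
\[
\phi(x)=\big(1-(1-x/16)^k\big)^K=\sum_{j=K}^{kK}\phi_jx^j.
\]
We claim that
\begin{equation}\label{eq:pos}
\eta+(x/12)^{2D}-x(1-\phi(x))^2\ge0\qquad(x\in\RR).
\end{equation}
This is clear for $x\le0$, and for $0\le x\le\eta$ because $0\le\phi\le1$ on $[0,16]$. On $[\eta,16]$ we have $1-\phi(x)\le Ke^{-k\eta/16}\le\eta/16$. For $x\ge16$ we have
\[
x(1-\phi(x))^2\le4^{K+3}(x/16)^{D+1}\le(x/12)^{2D}.
\]

Hence the polynomial in \eqref{eq:pos} equals $|\sum_{j\le D}\psi_jx^j|^2$ on $\RR$, for some $\psi_j\in\CC$. The $\phi_j$ and $\psi_j$ are at most $e^{O(D)}$ in modulus, since they are coefficients of polynomials of degree at most $D$ and of size $e^{O(D)}$ on $[-1,1]$. Applying $\mathfrak m$ and using \eqref{eq:hankel}, we get
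\[
\Big\|\cR F-\sum_j\phi_j\cR F_j\Big\|^2+\Big\|\sum_j\psi_jF_j\Big\|^2\approx\eta\|F\|^2+O\big((8/12)^{2D}\big).
\]
So we may take $\Psi=\sum_{j\ge K}\phi_j\cR^{j+1-K}\cL^jF$.
\end{proof}

\section{Structured sequences}\label{sec:structured}

We first show that a field of the form $\cR^K\Psi$ detects only the exceptional pairs.

\begin{lemma}\label{lem:top}
Let $\Psi$ be as in Proposition~\ref{prop:lift}. Let $\beta$ be a sequence with $\|\beta\|\ll1$, supported on integers $n\asymp N/P$ coprime to $q$. Suppose that $\ip{e_{\gamma,\chi,t}}\beta\ll N^{-20}$ for all $\gamma\in\Theta$ and all exceptional $(\chi,t)$. Then $\ip{\cR^K\Psi}\beta=o(1)$.
\end{lemma}

\begin{proof}
Put $Z=NP^{K-1}$, $\beta'=(\cR^*)^{K-1}\beta$ and $G=\cR^*\beta'$. We must bound $\ip\Psi G$. The sequence $G$ is supported on $n=ZP^{o(1)}$. By \eqref{eq:Rnorm} and \eqref{eq:budget},
\[
\sum_n|G(n)|^2\le ZP^{o(1)},\qquad\sum_n|\beta'(n)|^2\le ZP^{-1+o(1)}.
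\]
Write $\widehat G(\theta)=\sum_nG(n)e(-n\theta)$. In view of \eqref{eq:boxes}, it suffices to show that
\begin{equation}\label{eq:goal}
\Big|\sum_{u,v}a(u)b(v)\overline{G(u+Qv)}\Big|=\Big|\int_0^1\widehat a(\theta)\widehat b(Q\theta)\overline{\widehat G(\theta)}\,d\theta\Big|\le\ell^2P^{-1/2+o(1)}
\end{equation}
for $1$-bounded $a,b$ supported on intervals of length $\ell$, where $\ell Q=ZP^{o(1)}$.

Let $J=\lceil\ell/Q\rceil$, and note that $J>N$. Partition $\RR/\ZZ$ into the sets
\[
C_j=\{\theta:Q\theta\bmod1\in[j/J,(j+1)/J)\},\qquad0\le j<J.
\]
Each consists of $Q$ arcs of length $1/(QJ)$. We claim that
\begin{equation}\label{eq:comb}
\int_{C_j}|\widehat G|^2\le ZP^{-1+o(1)}\quad\text{for every }j.
\end{equation}

To see that this suffices, let $a_j$ be the sum of the suprema of $|\widehat a|^2$ over the arcs of $C_j$, and let $b_j=\int_{j/J}^{(j+1)/J}|\widehat b|^2$. The large sieve gives $\sum a_j\ll\ell^2$, and Parseval gives $\sum b_j\ll\ell$. By Cauchy--Schwarz, the integral in \eqref{eq:goal} is at most
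\[
(ZP^{-1+o(1)})^{1/2}\sum_j(a_jb_j/Q)^{1/2}\le\ell^2P^{-1/2+o(1)}.
\]
We prove \eqref{eq:comb} in two cases.

\emph{Case 1: the sets $pC_j$, $p\in\cP$, are pairwise disjoint.} Let $\Phi\in\ell^2(\ZZ)$ have Fourier transform $1_{C_j}\widehat G$. The sequences $\Phi(p\,\cdot)$ have spectra in the sets $pC_j$, so they are orthogonal in $\ell^2(\ZZ)$. Multiplication by $p$ is injective on $C_j$, since $p\nmid Q$ and $p<J$. Hence $\sum_m|\Phi(pm)|^2=p^{-1}\int_{C_j}|\widehat G|^2$. It follows that
\[
\int_{C_j}|\widehat G|^2=\sum_m\beta'(m)\overline{\E_pp\alpha_p\Phi(pm)}
\le\Big(\sum_m|\beta'(m)|^2\Big)^{1/2}\Big(\frac{2P}{|\cP|}\int_{C_j}|\widehat G|^2\Big)^{1/2},
\]
which gives \eqref{eq:comb}.

\emph{Case 2: $pC_j$ meets $p'C_j$ for some $p\ne p'$.} Then $(p-p')j/J$ is within $4P/J$ of an integer. So every $\theta\in C_j$ is within $5P/\ell$ of a fraction with denominator $Q|p-p'|$. Separating the part of this denominator that is coprime to $q$, we write
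\[
\theta=\gamma+\xi/Q_1+\vartheta,\qquad\gamma\in\Theta,\quad\xi\in\ZZ,\quad|\vartheta|\le5P/\ell.
\]
Put $G_1(n)=G(n)e^{-n/(PZ)}$. Since $\sum|G-G_1|^2\le ZP^{-2+o(1)}$, it is enough to prove \eqref{eq:comb} for $G_1$.

Let $d=p_1\cdots p_K$ with the $p_i$ independent and uniform in $\cP$, and put $\alpha_d=\prod\alpha_{p_i}$. With $\zeta=1/(PZ)-2\pi i\vartheta$ we have
\[
\overline{\widehat{G_1}(\theta)}=\E_d\alpha_d\sum_m\frac{\overline{\beta(m)}}m\,e(\gamma dm)\,e(\xi dm/Q_1)\,dm\,e^{-\zeta dm}.
\]
We separate $d$ from $m$ in the three factors. In the first, split $d$ into classes modulo the denominator of $\gamma$, and detect the classes by characters $\psi$. Expand the second in characters $\chi$ modulo $Q_1$, using $(dm,q)=1$. For the third, use
\[
ye^{-\zeta y}=\frac1{2\pi}\int_\RR\Gamma(1-it)\zeta^{-1+it}y^{it}\,dt .
\]
As $|\vartheta|PZ\le QP^{2+o(1)}$, Stirling's formula bounds the integrand by
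\[
O\big(PZ(1+|t|)^{1/2}\exp(-|t|/(QP^{2+o(1)}))\big).
\]
So the range $|t|>T$ contributes $O(ZN^{-20})$. What remains is a combination, with total mass $O(ZN^3)$, of terms
\[
\widehat\alpha_P(\chi\psi,t)^K\ip{e_{\gamma',\chi,t}}\beta,\qquad\gamma'\in\Theta,\quad|t|\le T.
\]
Each is $O(N^{-20})$. For exceptional $(\chi,t)$ this is the hypothesis, and otherwise it follows from $P^{-\kappa K}\le N^{-20}$. Thus $\widehat{G_1}\ll ZN^{-17}$ on $C_j$. The measure of $C_j$ is $1/J\le N^3/Z$, and \eqref{eq:comb} follows.
\end{proof}

We can now describe $\cR F$. Let $F$ be as in Proposition~\ref{prop:lift}. Choose $X\asymp N/P$ and a constant $\Lambda$ so that $\cR F(n,\cdot)$ vanishes unless $4X<n<e^\Lambda X/4$. Put $I=(X,e^\Lambda X]$ and
\[
f_1(n)=1_{(n,q)=1}\int\cR F(n,\omega)\,d\omega .
\]

\begin{proposition}\label{prop:structure}
There are a set $\cE$ as in Lemma~\ref{lem:gram} and a sequence
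\[
f_2=1_I\sum_{(\chi,t)\in\cE}\sum_{\gamma\in\Theta}c_{\gamma,\chi,t}\,e_{\gamma,\chi,t}
\]
with the following properties:
\begin{enumerate}
\item[(i)] $\|f_1-f_2\|=o(1)$;
\item[(ii)] $\sum_{\gamma,\chi,t}|c_{\gamma,\chi,t}|^2\ll1$;
\item[(iii)] $\sum_\gamma|c_{\gamma,\chi,t}|\ll1$ for each $(\chi,t)\in\cE$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cE$ consist of the $(\chi,t')$ with $t'\in\frac{2\pi}\Lambda\ZZ$ and $|t'-t|\le N^\kappa$ for some exceptional $(\chi,t)$. By Lemma~\ref{lem:exc}, $|\cE|\ll N^{6\kappa}$. Let $f_2$ be the orthogonal projection of $f_1$ to the span of the corresponding sequences $1_Ie_{\gamma,\chi,t}$. Lemma~\ref{lem:gram} gives (ii).

For (i), let $\rho(n)$ be a fixed smooth function of $\log(n/X)$, supported in the interior of $I$ and equal to $1$ on $[4X,e^\Lambda X/4]$. Put $\beta=\rho(f_1-f_2)$. Let $(\chi,t)$ be exceptional, and expand $\rho(n)n^{it}$ on $I$ as a Fourier series in $\log n$ with period $\Lambda$. The coefficient at $t'$ decays faster than any power of $|t'-t|$. So $\rho e_{\gamma,\chi,t}$ is within $O(N^{-20})$ of our span, and $\beta$ satisfies the hypothesis of Lemma~\ref{lem:top}. Together with Proposition~\ref{prop:lift}, that lemma gives
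\[
\|f_1-f_2\|^2=\ip{f_1}\beta=\ip{\cR F}\beta\ll\eta^{1/2}+o(1)
\]
for every fixed $\eta$. This proves (i).

By Lemma~\ref{lem:gram}, $c_{\gamma,\chi,t}\ll|\ip{\cR F}{e_{\gamma,\chi,t}}|+N^{-1/20}$. We evaluate the inner product by \eqref{eq:boxes}. The boxes that occur have side $\asymp H/P$. Cut each into pieces on which $u$ runs over an interval of length $\asymp P^{10}$, and $v=v_0+(Q_1/Q)v'$ runs over a residue class. Then $v'$ takes at least $P^2$ consecutive values.

On a piece, $\chi(u+Qv)$ depends only on $u$, and $(u+Qv)^{it}$ depends only on $v$ up to an error $O(P^{14}/H)=o(P^{-2})$. Since $\tn{\cR F}\le1$ and $|\Theta|\le P^2$, (iii) reduces to
\[
\sum_{\gamma\in\Theta}\Big|\E_ua(u)e(-\gamma u)\Big|\,\Big|\E_{v'}b(v')e(-\gamma Q_1v')\Big|\ll1
\]
for $1$-bounded $a,b$. The set $\Theta$ is $P^{-2}$-separated, and multiplication by $Q_1$ permutes it. So this follows from Cauchy--Schwarz and the large sieve.
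\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume \eqref{eq:hyp}, and choose $Q$ as in \eqref{eq:par}. Then $Q_0\mid Q$ and $H=o(H_0)$.

Write each integer as $dn$, with $d\mid q^\infty$ and $(n,q)=1$. Since $\sum_{d\mid q^\infty}1/d$ converges, some $d=O(1)$ satisfies
\[
\Big|\sum_{n<N/d,\ (n,q)=1}g(n)A(dn)B(\lfloor dn/H_0\rfloor)\Big|\gg N.
\]
Replace $g$ by $g1_{(\cdot,q)=1}$, which changes $\mathbb D$ by $O(1)$. For a small constant $c>0$ define the field
\[
F(n,\omega)=A(dn)B(\lfloor dy/H_0\rfloor)\,\frac yN\,1_{cN\le y<N/d},\qquad y=n-\ell\omega_1 .
\]
At the point $(u,v)$ of the box at $z$ we have $A(dn)=A(du)$ and $y=z_1+Qv$. Hence $\tn F\le1$, and $F$ is supported on sides $\ell\asymp H$. For $n\ll N$ we have $|y-n|\ll H=o(H_0)$, so the two floors agree for all but $o(N)$ values of $n$. Therefore $|\ip F{\bar g}|\gg1$.

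Apply Lemma~\ref{lem:TK} to $\int F\,d\omega$, with $\mathcal Y$ the set of all $P$ allowed by \eqref{eq:par}. For one such $P$, which we now fix,
\[
|\ip{f_1}{\bar g}|=|\ip{\cR F}{\bar g}|\gg1 .
\]
Let $f_2$ be given by Proposition~\ref{prop:structure}.

Next let $\mathcal Y$ be the set of powers of two in $[\exp((\log N)^{9/10}),N^{1/200}]$. The sequence $\cR_Yf_1$ is supported in $I_Y=(X/Y,e^\Lambda X/(2Y)]$. Apply the first estimate of Lemma~\ref{lem:TK} to $f_1$ and the second to $f_1-f_2$. For some $Y\in\mathcal Y$ we obtain
\begin{equation}\label{eq:second}
\Big|\sum_{m\in I_Y}\frac{g(m)}m\cR_Yf_2(m)\Big|\gg1 .
\end{equation}
For $m\in I_Y$ and $p\sim Y$ we have $pm\in I$, so the cutoff in $f_2$ can be ignored here.

Fix $(\chi,t)$ and a denominator $w$. The operator $\cR_Y$ acts on the coefficients of the sequences $e_{a/w,\chi,t}$, $a\in(\ZZ/w\ZZ)^\times$, as a convolution on this group. Its eigenvalues are the numbers $\widehat\alpha_Y(\chi\psi,t)$ with $\psi$ modulo $w$.

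Let $\eta$ be a small constant. Call $(\chi,t)\in\cE$ \emph{large} if one of these eigenvalues, for some $w\le P$ coprime to $q$, exceeds $\eta$ in modulus. By Proposition~\ref{prop:structure}(ii) and Lemma~\ref{lem:gram} at scale $X/Y$, the other pairs contribute $O(\eta)$ to \eqref{eq:second}. We fix $\eta$ so small that the large pairs contribute $\gg1$.

Let $(\chi_i,t_i)$, $1\le i\le M$, be the large pairs, and let $\psi_i$ be characters witnessing this. By Cauchy--Schwarz,
\[
(\eta M)^2\le\sum_{i,j}\Big|\E_{p\sim Y}\chi_i\psi_i\overline{\chi_j\psi_j}(p)\,p^{i(t_i-t_j)}\Big| .
\]
If $\chi_i\psi_i\overline{\chi_j\psi_j}$ is real then so is $\chi_i\overline{\chi_j}$, because the moduli of the $\psi_i$ are coprime to $q$. There are $O(1)$ real characters modulo $Q_1$, and the $t_i$ lie in $\frac{2\pi}\Lambda\ZZ$. Lemma~\ref{lem:primes} therefore bounds the right side by $O(M\log2M)+o(M^2)$. Hence $M=O(1)$.

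So a single pair $(\chi,t)$ contributes $\gg1$ to \eqref{eq:second}. By Proposition~\ref{prop:structure}(iii) and partial summation, there are $\gamma\in\Theta$ and $x\asymp X/Y$ with
\[
\Big|\sum_{m\le x}g(m)\chi(m)m^{it}e(\gamma m)\Big|\gg x .
\]
Let $w\le P\le x^{1/2}$ be the denominator of $\gamma$. Montgomery and Vaughan \cite{MV} proved that, for every $1$-bounded multiplicative function and such $w$, this exponential sum is $O(x/\log x+xw^{-1/2}(\log2w)^{3/2})$. Hence $w=O(1)$.

Write $m=d'm'$ with $d'\mid w^\infty$ and $(m',w)=1$. As before, a single $d'=O(1)$ contributes $\gg x$. Expanding $e(\gamma d'm')$ in characters, we find $\psi$ modulo $w$ and $x'\asymp x$ such that
\[
\Big|\sum_{m\le x'}g(m)\chi\psi(m)m^{it}\Big|\gg x'.
\]
By Hal\'asz's theorem (see \cite{Ten}), a $1$-bounded multiplicative $h$ with $|\sum_{m\le x'}h(m)|\gg x'$ satisfies $\mathbb D(h,n^{it'};x')\ll1$ for some $t'=O(1)$. Since $x'\ge N^{1/2}$, we conclude that
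\[
\mathbb D\big(g,\overline{\chi\psi}(n)n^{i(t'-t)};N\big)\ll1.
\]
The character has modulus $wQ_1$ with $Q_1\le N$, and $|t'-t|\le2T+O(1)\le N$. This completes the proof.
\end{proof}

\end{document}
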